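\documentclass[a4paper,reqno]{amsart}

\usepackage[british]{babel}
\usepackage{amssymb,amsmath,mathtools}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\isdef}{\coloneqq}
\newcommand{\dint}{\,\mathrm{d}}
\newcommand{\Nbbb}{\mathbb{N}}
\newcommand{\Rbbb}{\mathbb{R}}
\newcommand{\Afrak}{\mathfrak{A}}
\newcommand{\Bfrak}{\mathfrak{B}}
\newcommand{\Efrak}{\mathfrak{E}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Jcal}{\mathcal{J}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\jb}{\mathbf{j}}
\newcommand{\cb}{\mathbf{c}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lb}{\boldsymbol{\lambda}}
\newcommand{\mb}{\boldsymbol{\mu}}
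\newcommand{\eb}{\boldsymbol{\ell}}
\newcommand{\nb}{\boldsymbol{\nabla}}
\newcommand{\Id}{\operatorname{Id}}
\renewcommand{\epsilon}{\varepsilon}

\title[Embeddings between isotropic and hybrid Besov spaces]
{On the embeddings between isotropic Besov spaces and Besov spaces of hybrid regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This article determines all continuous embeddings, in either direction, between
the isotropic Besov spaces \(B^{\alpha,p}_{\tau}\) and the Besov spaces of hybrid
regularity \(\Bfrak^{q,s,p}_{\tau}\) on the unit \(n\)-cube. The regularities
\(\alpha\), \(q\), and \(s\) are arbitrary real numbers, and each of the two spaces
has its own integrability and fine index in \((0,\infty]\). All limiting cases are
included. In one of them, the answer for \(n=2\) differs from that for \(n\geq3\).
We also compare best \(N\)-term approximation by isotropic and by tensor-product
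wavelets in Sobolev-type norms of integrability \(p<\infty\). The isotropic
approximation classes are shown to embed into the tensor-product ones if and only if
\(p>1\). The wavelets have to decay, but they need neither smoothness nor vanishing
moments.
\end{abstract}

\maketitle

\section{Introduction}

A wavelet basis on the unit interval gives rise to two bases on the cube
\(\square\isdef[0,1]^n\). The isotropic basis uses the same scale in all directions,
whereas the tensor-product basis uses an independent scale in each of them. Best
\(N\)-term approximation with the former is described by the classical Besov spaces
\(B^{\alpha,p}_{\tau}(\square)\), cf.\ \cite{DeV98,DJP92}. With the latter, one is led
to spaces of dominating mixed smoothness if the error is measured in \(L^p(\square)\),
cf.\ \cite{DTU18,SU09}. If the error is measured in an isotropic Sobolev space, one is
led to the Besov spaces of \emph{hybrid regularity} \(\Bfrak^{q,s,p}_{\tau}(\square)\),
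which combine the isotropic regularity \(q\) with the mixed regularity \(s\), cf.\
\cite{BHW23,HvR24,Nit06}. To compare the two bases, one thus has to know how these
scales of spaces are related.

Harbrecht and von Rickenbach proved in \cite[Theorem 5.3]{HvR24} that
\begin{equation}\label{eq:known}
 B^{q+sn,\tau}_{\tau}(\square)\hookrightarrow\Bfrak^{q,s,\tau}_{\tau}(\square)
 \hookrightarrow B^{q+s,\tau}_{\tau}(\square),\qquad \frac1\tau=s+\frac12,
\end{equation}
by estimating the change of bases on each level. They concluded that, in
\(H^q(\square)\), tensor-product wavelets attain the rates of isotropic wavelets. In
\eqref{eq:known}, all integrabilities and fine indices coincide, and their common value
is fixed by \(s\).

Several related results are available on \(\Rbbb^n\). For purely mixed smoothness, that
is, \(q=0\), Nguyen and Sickel \cite{NS17} characterised when the two embeddings in
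\eqref{eq:known} hold with a general integrability and a general fine index, both of
which are the same in all three spaces. They also showed that these embeddings are
optimal in several respects. For \(s=0\), the two scales agree up to logarithmic
corrections \cite{ACJRV15}, and exactly only if \(p=\tau=2\) \cite{SUV21}. A
Littlewood-Paley description of spaces of hybrid type is found in \cite{ELV24}. Moreover,
Voigtlaender \cite{Voi16} gave sufficient and necessary criteria for embeddings between
general decomposition spaces. These allow the integrability to increase, and for general
coverings they match in certain ranges of the exponents. A decrease of the integrability
is impossible on \(\Rbbb^n\), but possible on the cube. Finally, embeddings within the
hybrid scale are listed in \cite{BHW23}.

In this article, we give necessary and sufficient conditions for
\begin{equation*}
 \Bfrak^{q,s,p_0}_{\tau_0}(\square)\hookrightarrow B^{\alpha,p_1}_{\tau_1}(\square)
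 \qquad\text{and}\qquad
 B^{\alpha,p_0}_{\tau_0}(\square)\hookrightarrow\Bfrak^{q,s,p_1}_{\tau_1}(\square)
\end{equation*}
for all \(n\geq2\), all \(\alpha,q,s\in\Rbbb\), and all
\(p_0,p_1,\tau_0,\tau_1\in(0,\infty]\), see Theorem \ref{thm:main}. For each embedding,
there is one critical value of \(s\) at which an additional condition on a fine index
appears. The most delicate case is the second embedding with \(p_1<p_0\leq1\). Here, the
loss of integrability improves the summability over the levels in one coordinate
direction, but a random construction shows that it cannot do so in two directions at
once. As a result, the embedding
\(B^{q+n,1/2}_{1}(\square)\hookrightarrow\Bfrak^{q,1,1/3}_{1}(\square)\), for example,
holds for \(n=2\) and fails for every \(n\geq3\).

We then return to nonlinear approximation. For \(p\neq2\), the \(L^p\)-norm of a sum of
\(N\) normalised tensor-product wavelets is determined by \(N\) only up to powers of
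\(\log N\), cf.\ \cite{Tem98}. Hence, the Hilbert space argument of \cite{HvR24} is not
available. Nevertheless, Theorem \ref{thm:approx} bounds the tensor-product errors of
each individual function by its isotropic errors, without logarithmic loss, for all
\(1<p<\infty\). It also shows that this is impossible for \(p\leq1\).

Section \ref{sec:wavelets} contains the assumptions on the wavelets and the inequalities
which we derive from them. The function spaces are recalled in Section \ref{sec:spaces},
and their embeddings are characterised in Section \ref{sec:embeddings}. Section
\ref{sec:approx} deals with best \(N\)-term approximation, and Section
\ref{sec:conclusion} summarises the results.

The notation \(A\lesssim B\) means \(A\leq CB\), where \(C\) may depend on the dimension,
the wavelet system, and the indices of the spaces, but not on functions, levels, or
numbers of terms. The relations \(\gtrsim\) and \(\sim\) are understood accordingly. We
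write \(\|\cdot\|_p\) for the quasi-norm of both \(L^p\) and \(\ell^p\), and we set
\(x_+\isdef\max\{x,0\}\) and \(1/\infty\isdef0\).

\section{Wavelet Bases}\label{sec:wavelets}

We work with biorthogonal wavelets of polynomial decay, as in \cite{HvR24}. We number the
levels from zero and normalise all functions in \(L^\infty\), which is only a matter of
notation. All functions are real-valued.

\subsection{Univariate Wavelet Bases}

Let \(I\isdef[0,1]\), and let \((V_j)_{j\geq0}\) and \((\tilde V_j)_{j\geq0}\) be
increasing sequences of finite-dimensional subspaces of \(L^2(I)\). The scaling functions
and wavelets on level \(j\) are denoted by \(\Phi_j=\{\phi_\mu:\mu\in\Delta_j\}\) and
\(\Psi_j=\{\psi_\lambda:\lambda\in\nabla_j\}\), where \(\Psi_0=\Phi_0\). The level of an
index \(\lambda\) is denoted by \(|\lambda|\), and the span of \(\Psi_j\) by \(W_j\). We
make the following assumptions.
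\begin{enumerate}
\item[(W1)] Both \(\Phi_j\) and \(\Psi_0\cup\dots\cup\Psi_j\) are bases of \(V_j\). The
same is true for the dual functions \(\tilde\phi_\mu\), \(\tilde\psi_\lambda\) and the
space \(\tilde V_j\).
\item[(W2)] We have \(2^j\langle\phi_\mu,\tilde\phi_{\mu'}\rangle=\delta_{\mu,\mu'}\) for
\(\mu,\mu'\in\Delta_j\). The families \(\{2^{|\lambda|/2}\psi_\lambda\}\) and
\(\{2^{|\lambda|/2}\tilde\psi_\lambda\}\) are biorthogonal Riesz bases of \(L^2(I)\).
\item[(W3)] There are \(\beta>1\) and points \(x_\lambda\in I\) such that each primal or
dual scaling function or wavelet with index \(\lambda\) is bounded in modulus by a fixed
multiple of
\[
 w_\lambda(x)\isdef\big(1+2^{|\lambda|}|x-x_\lambda|\big)^{-\beta}.
\]
\item[(W4)] The sets \(\Delta_j\) and \(\nabla_j\) are nonempty. For each of them, every
interval of length \(2^{-j}\) contains \(x_\lambda\) for at most \(C\) indices, and every
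subinterval of \(I\) of length \(C2^{-j}\) does so for at least one index.
\end{enumerate}
These assumptions are symmetric in the primal and the dual side. We call
\(p\in(0,\infty]\) \emph{admissible} if \(\beta p>1\). \emph{All integrabilities in this
article are assumed to be admissible.} This is no restriction for \(p\geq1\). For
compactly supported systems, such as the Haar system and those of \cite{CDV93,DKU99}, it
is no restriction at all. Fine indices are never restricted.

The operators
\[
 P_jf\isdef2^j\sum_{\mu\in\Delta_j}\langle f,\tilde\phi_\mu\rangle\phi_\mu,\qquad
 Q_jf\isdef2^j\sum_{\lambda\in\nabla_j}\langle f,\tilde\psi_\lambda\rangle\psi_\lambda
\]
satisfy \(P_j=Q_0+\dots+Q_j\), because both sides project onto \(V_j\) along
\(\tilde V_j^\perp\). Their adjoints are the corresponding operators of the dual system.
On each level, we have \(\sum_\lambda w_\lambda^{\min\{1,p\}}\lesssim1\). Since one of
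\(|x-x_\lambda|\) and \(|y-x_\lambda|\) is at least \(|x-y|/2\), it follows that
\begin{equation}\label{eq:kernel}
 |P_jf|+|Q_jf|\lesssim K_j|f|,\qquad
 K_jg(x)\isdef\int_I2^j\big(1+2^j|x-y|\big)^{-\beta}g(y)\dint y.
\end{equation}
In particular, \(P_j\) and \(Q_j\) are uniformly bounded on \(L^p(I)\) for
\(1\leq p\leq\infty\).

For \(\mu\in\Delta_m\) and \(\lambda\in\nabla_j\) with \(j\leq m\), we set
\(t_{\mu,\lambda}\isdef2^m\langle\phi_\mu,\tilde\psi_\lambda\rangle\). Then,
\begin{equation}\label{eq:transform}
 Q_j\phi_\mu=2^{j-m}\sum_{\lambda\in\nabla_j}t_{\mu,\lambda}\psi_\lambda,\qquad
 \tilde\psi_\lambda=\sum_{\mu\in\Delta_m}t_{\mu,\lambda}\tilde\phi_\mu,\qquad
 |t_{\mu,\lambda}|\lesssim w_\lambda(x_\mu).
\end{equation}
The last estimate is \cite[Lemma 2.3]{HvR24}. It is obvious if
\(z\isdef|x_\mu-x_\lambda|\leq2^{-j}\). Otherwise, the region \(|x-x_\mu|\leq z/2\)
contributes \(\Ocal(w_\lambda(x_\mu))\) to \(2^m\int w_\mu w_\lambda\), and its
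complement contributes \(\Ocal(2^{m-j}(2^mz)^{-\beta})=\Ocal((2^jz)^{-\beta})\).

\subsection{Multivariate Wavelet Bases}

For \(\jb\in\Nbbb_0^d\), \(1\leq d\leq n\), we set
\(\nb_\jb\isdef\nabla_{j_1}\times\dots\times\nabla_{j_d}\) and
\(Q_\jb\isdef Q_{j_1}\otimes\dots\otimes Q_{j_d}\). The \emph{tensor-product wavelets} on
level \(\jb\) are \(\psi_{\lb}\isdef\psi_{\lambda_1}\otimes\dots\otimes\psi_{\lambda_d}\)
with \(\lb\in\nb_\jb\). Products \(\phi_{\mb}\) of scaling functions are defined in the
same way.

The set \(\Theta_m\) of \emph{isotropic wavelets} on level \(m\geq1\) consists of all
\(n\)-fold tensor products of functions from \(\Phi_{m-1}\cup\Psi_m\) with at least one
factor from \(\Psi_m\). Moreover, \(\Theta_0\isdef\Phi_0^{\otimes n}\). Thus,
\(\Theta_m\) is a basis of
\[
 Z_m\isdef\bigoplus_{|\jb|_\infty=m}W_{j_1}\otimes\dots\otimes W_{j_n}
 \subseteq V_m^{\otimes n}.
\]

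The functions \(\psi_{\lb}\) on a fixed level \(\jb\), the functions \(\phi_{\mb}\) on a
fixed level \(\jb\), and the set \(\Theta_m\) with \(\jb=m\one\isdef(m,\dots,m)\) will be
called \emph{single-scale systems} of level \(\jb\). Each such system \(\{g_\nu\}\) has a
dual system with \(2^{|\jb|_1}\langle g_\nu,\tilde g_{\nu'}\rangle=\delta_{\nu,\nu'}\)
and
\[
 |g_\nu(x)|+|\tilde g_\nu(x)|\lesssim
 w_\nu(x)\isdef\prod_{i}\big(1+2^{j_i}|x_i-x_{\nu,i}|\big)^{-\beta}.
\]
Every dyadic box of level \(\jb\), that is, with side lengths \(2^{-j_i}\), contains
\(\Ocal(1)\) of the points \(x_\nu\).

\subsection{Auxiliary Results}

From now on, we use the abbreviations
\begin{equation}\label{eq:abbreviations}
 \sigma_p\isdef\Big(\frac1p-1\Big)_+,\qquad\sigma\isdef\sigma_{p_0},\qquad
 \delta\isdef\Big(\frac1{p_0}-\frac1{p_1}\Big)_+,
\end{equation}
and, for \(f\in L^1(I^d)\),
\[
 |f|_{s,p,\tau}\isdef
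 \Big\|\big(2^{s|\jb|_1}\|Q_\jb f\|_p\big)_{\jb\in\Nbbb_0^d}\Big\|_\tau.
\]
Like \(\|\cdot\|_p\), this quantity is multiplicative on tensor products. By \(\Mcal\),
we denote the composition of the Hardy-Littlewood maximal operators in the individual
variables. It is bounded on \(L^p\) for \(p>1\).

The first four lemmata are versions of known inequalities. We prove them since the usual
references assume more than (W1)--(W4) or treat other domains.

\begin{lemma}\label{lm:stability}
For a single-scale system of level \(\jb\), we have
\(\|\sum_\nu c_\nu g_\nu\|_p\sim2^{-|\jb|_1/p}\|\cb\|_p\).
\end{lemma}

\begin{proof}
Let \(f=\sum_\nu c_\nu g_\nu\). For a dyadic box \(D\) of level \(\jb\), let \(\xi_D\) be
the supremum and \(\zeta_D\) the mean value of \(|f|\) on \(D\). The matrix with entries
\((\sup_Dw_\nu)^{\min\{1,p\}}\) has bounded row and column sums. Hence, the matrix
\((\sup_Dw_\nu)\) and its transpose are bounded on \(\ell^p\). As
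\(c_\nu=2^{|\jb|_1}\langle f,\tilde g_\nu\rangle\), this yields
\(\|\xi\|_p\lesssim\|\cb\|_p\lesssim\|\zeta\|_p\). The upper bound follows, and so does
the lower bound for \(p\geq1\). For \(p<1\), we use
\(\zeta_D\leq\xi_D^{1-p}2^{|\jb|_1}\int_D|f|^p\) and H\"older's inequality to get
\[
 \|\cb\|_p^p\lesssim\|\xi\|_p^{p(1-p)}\big(2^{|\jb|_1}\|f\|_p^p\big)^p
 \lesssim\|\cb\|_p^{p(1-p)}\big(2^{|\jb|_1}\|f\|_p^p\big)^p,
\]
which gives the lower bound also in this case.
\end{proof}

\begin{lemma}\label{lm:single}
We have
\begin{alignat}{2}
 \|Q_\jb f\|_{p_1}&\lesssim2^{\delta|\jb|_1}\|Q_\jb f\|_{p_0},
 &\qquad&f\in L^1(I^d),\label{eq:nikolskii}\\
 \|Q_\jb f\|_p&\lesssim2^{\sigma_p(dm-|\jb|_1)}\|f\|_p,
 &&f\in V_m^{\otimes d},\ |\jb|_\infty\leq m.\label{eq:projection}
\end{alignat}
Moreover, for every \(j\), there is \(0\neq g_j\in W_j\) with
\(\|g_j\|_{p_1}\sim2^{\delta j}\|g_j\|_{p_0}\).
\end{lemma}

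\begin{proof}
Lemma \ref{lm:stability} implies \eqref{eq:nikolskii}. It also shows that we may take for
\(g_j\) a single wavelet if \(p_0\leq p_1\), and the sum of all wavelets on level \(j\)
otherwise. By Fubini's theorem, it suffices to prove \eqref{eq:projection} for \(d=1\).
For \(p\geq1\), it follows from \eqref{eq:kernel}. For \(p<1\), \eqref{eq:transform}
gives \(\|Q_j\phi_\mu\|_p\lesssim2^{j-m-j/p}=2^{\sigma_p(m-j)}2^{-m/p}\). We conclude by
the subadditivity of \(\|\cdot\|_p^p\) and Lemma \ref{lm:stability}.
\end{proof}

It is known that decay alone makes a wavelet basis unconditional in \(L^p(\Rbbb)\) for
\(1<p<\infty\), cf.\ \cite{Gri93,Pom02,Woj99}. From that context, we borrow the idea of
replacing the mean values in the Calder\'on-Zygmund decomposition by the projections
\(P_j\).

\begin{lemma}\label{lm:weak}
The square function \(Sf\isdef(\sum_j|Q_jf|^2)^{1/2}\) satisfies
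\(|\{Sf>\omega\}|\lesssim\|f\|_1/\omega\) for all \(f\in L^2(I)\) and \(\omega>0\).
\end{lemma}

\begin{proof}
We may assume \(\omega>\|f\|_1\). Let \(D\) run through the maximal dyadic intervals on
which the mean value of \(|f|\) exceeds \(\omega\), and let \(\Omega\) be their union.
These mean values are at most \(2\omega\), we have \(|\Omega|\leq\|f\|_1/\omega\), and
\(|f|\leq\omega\) almost everywhere outside \(\Omega\). Let \(j_D\) be the level of
\(D\), and let \(f_D\) equal \(f\) on \(D\) and zero elsewhere. We write \(f=g+b\) with
\(b\isdef\sum_D(f_D-P_{j_D}f_D)\).

By \eqref{eq:kernel}, we have
\(|P_{j_D}f_D(x)|\lesssim\omega(1+2^{j_D}\operatorname{dist}(x,D))^{-\beta}\). Hence,
every \(G\in L^2(I)\) satisfies
\[
 \sum_D\int_I|G|\,|P_{j_D}f_D|\lesssim\omega\sum_D\int_D\Mcal G
 \lesssim\omega|\Omega|^{1/2}\|G\|_2.
\]
It follows that \(\|g\|_2^2\lesssim\omega\|f\|_1\). As \(S\) is bounded on \(L^2(I)\) by
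(W2), we obtain \(|\{Sg>\omega/2\}|\lesssim\|f\|_1/\omega\).

The function \(Q_j(f_D-P_{j_D}f_D)\) vanishes for \(j\leq j_D\) and equals \(Q_jf_D\)
otherwise. If \(\Omega^*\) is the union of the tripled intervals \(3D\), then
\eqref{eq:kernel} yields
\[
 \int_{I\setminus\Omega^*}Sb\leq\sum_D\sum_{j>j_D}\int_{I\setminus3D}|Q_jf_D|
 \lesssim\sum_D\sum_{j>j_D}2^{(1-\beta)(j-j_D)}\|f_D\|_1\lesssim\|f\|_1.
\]
Since \(|\Omega^*|\leq3|\Omega|\), the claim follows.
\end{proof}

In the next lemma, \eqref{eq:LP1} and \eqref{eq:LP3} are the usual consequences of
Littlewood-Paley theory. The inequalities \eqref{eq:LP2} and \eqref{eq:LP4} are of
Jawerth-Franke type, cf.\ \cite{HV09}. In the periodic setting, they are due to
Temlyakov, cf.\ \cite{DTU18}.

\begin{lemma}\label{lm:LP}
For \(f\in L^1(I^d)\), we have
\begin{alignat}{2}
 |f|_{0,p,\max\{p,2\}}&\lesssim\|f\|_p,&\qquad&1<p\leq\infty,\label{eq:LP1}\\
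 |f|_{-\delta,p_1,p_0}&\lesssim\|f\|_{p_0},&&1<p_0<p_1\leq\infty.\label{eq:LP2}
\end{alignat}
If \(f\) is a finite linear combination of tensor-product wavelets, then also
\begin{alignat}{2}
 \|f\|_p&\lesssim|f|_{0,p,\min\{p,2\}},&\qquad&p<\infty,\label{eq:LP3}\\
 \|f\|_{p_1}&\lesssim|f|_{\delta,p_0,p_1},&&p_0<p_1<\infty.\label{eq:LP4}
\end{alignat}
\end{lemma}

\begin{proof}
Let \(d=1\). Then, \eqref{eq:LP1} holds for \(p=2\) by (W2) and for \(p=\infty\) by
\eqref{eq:kernel}, and hence for \(2\leq p\leq\infty\) by interpolation. For \(1<p<2\),
Minkowski's inequality, Lemma \ref{lm:weak}, and the Marcinkiewicz theorem give
\(|f|_{0,p,2}\leq\|Sf\|_p\lesssim\|f\|_p\). Since \(\max\{p,2\}\geq p\), Minkowski's
inequality allows us to apply the univariate result to one variable after the other.
This proves \eqref{eq:LP1} for all \(d\).

For \eqref{eq:LP2}, we give the point \(j\in\Nbbb_0\) the mass \(2^{-j}\) and consider the
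sublinear operator \(TG(j)\isdef2^{j/p_1}\|K_jG\|_{p_1}\). By Young's inequality, we have
\(TG(j)\lesssim2^j\|G\|_1\) and \(TG(j)\lesssim2^{j/p_1}\|G\|_{p_1}\). Thus, \(T\) is of
the weak types \((1,1)\) and \((p_1,p_1)\), and the Marcinkiewicz theorem yields
\begin{equation}\label{eq:positive}
 \sum_j\big(2^{-\delta j}\|K_jG\|_{p_1}\big)^{p_0}\lesssim\|G\|_{p_0}^{p_0}.
\end{equation}
This settles \(d=1\). For \(d>1\), we write \(\jb=(j,\jb')\) and
\(G_{\jb'}(x)\isdef\|Q_{\jb'}f(x,\cdot)\|_{p_1}\). By \eqref{eq:kernel} and Minkowski's
inequality, \(\|Q_\jb f\|_{p_1}\lesssim\|K_jG_{\jb'}\|_{p_1}\). Now, \eqref{eq:positive}
gives
\[
 |f|_{-\delta,p_1,p_0}^{p_0}\lesssim
 \sum_{\jb'}2^{-\delta p_0|\jb'|_1}\|G_{\jb'}\|_{p_0}^{p_0}
 =\int_I|f(x,\cdot)|_{-\delta,p_1,p_0}^{p_0}\dint x,
\]
and \eqref{eq:LP2} follows by induction.

Subadditivity gives \eqref{eq:LP3} for \(p\leq1\) and, together with
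\eqref{eq:nikolskii}, also \eqref{eq:LP4} for \(p_1\leq1\). If \(p_0<1<p_1\), then
\eqref{eq:nikolskii} reduces \eqref{eq:LP4} to the case \(p_0=1\). In the remaining
cases, we apply H\"older's inequality to
\(\langle f,g\rangle=\sum_\jb\langle Q_\jb f,Q_\jb^*g\rangle\). We then use, for the dual
system, \eqref{eq:LP1} with the conjugate exponent \(p'\), or \eqref{eq:LP2} with
\(1<p_1'<p_0'\leq\infty\).
\end{proof}

The last lemma is a substitute for \eqref{eq:LP1} in the range \(p\leq1\). It concerns
only one variable, and we will see that it has no analogue in several variables.

\begin{lemma}\label{lm:gain}
Let \(p_1<p_0\leq1\). Set \(\eta\isdef2\) if \(p_0=1\), and \(\eta\isdef p_0\) otherwise.
Then,
\[
 |h|_{\sigma,p_1,\eta}\lesssim2^{\sigma m}\|h\|_{p_0},\qquad h\in V_m.
\]
\end{lemma}

\begin{proof}
If \(p_0=1\), then \(|h|_{0,p_1,2}\leq\|Sh\|_{p_1}\lesssim\|h\|_1\) by Minkowski's
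inequality and Lemma \ref{lm:weak}, because \(p_1<1\) and \(I\) has finite measure.

Let \(p_0<1\) and write \(h=2^m\sum_\mu c_\mu\phi_\mu\). Let \((c_k^*)_{k\geq1}\) be the
nonincreasing rearrangement of \((|c_\mu|)\), continued by zero, and let
\(y_l\isdef2^{l/p_0}c^*_{2^l}\) for \(l\geq0\). Then,
\(\|y\|_{p_0}\lesssim\|\cb\|_{p_0}\sim2^{\sigma m}\|h\|_{p_0}\). For given \(j\leq m\),
we split \(\cb=\cb'+\cb''\), where \(\cb'\) contains the \(2^j-1\) entries of largest
modulus. We apply \eqref{eq:projection} and Lemma \ref{lm:stability} to the two parts of
\(h\), with \(p=p_1\) and \(p=1\), respectively. As
\(\|\cdot\|_{L^{p_1}(I)}\leq\|\cdot\|_{L^1(I)}\), this gives
\[
 \|Q_jh\|_{p_1}\lesssim2^{j(1-1/p_1)}\|\cb'\|_{p_1}+\|\cb''\|_1.
\]
With \(\gamma\isdef1/p_1-1/p_0\) and \(0<\epsilon<\min\{\gamma,\sigma\}\), we arrive at
\[
 2^{\sigma j}\|Q_jh\|_{p_1}\lesssim
 \bigg[\sum_{l<j}\big(2^{-\gamma(j-l)}y_l\big)^{p_1}\bigg]^{1/p_1}
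 +\sum_{l\geq j}2^{-\sigma(l-j)}y_l\lesssim\sup_l2^{-\epsilon|j-l|}y_l.
\]
It remains to sum the \(p_0\)-th powers over \(j\).
\end{proof}

\section{Function Spaces}\label{sec:spaces}

An \emph{expansion} is a formal series \(u=\sum_{m\geq0}u_m\) with \(u_m\in Z_m\). Since
\(Z_m\) is finite-dimensional, the identities
\[
 u_m=\sum_{\theta\in\Theta_m}u_\theta\,\theta
 =\sum_{|\jb|_\infty=m}\sum_{\lb\in\nb_\jb}u_{\lb}\psi_{\lb}
\]
define its coefficients in both bases without any question of convergence. As in
\cite{BHW23,HvR24}, the spaces are defined by these coefficients.

\begin{definition}
Let \(\alpha,q,s\in\Rbbb\) and \(0<p,\tau\leq\infty\). The spaces
\(B^{\alpha,p}_\tau(\square)\) and \(\Bfrak^{q,s,p}_\tau(\square)\) consist of all
expansions for which
\begin{align*}
 \|u\|_{B^{\alpha,p}_\tau(\square)}&\isdef
 \Big\|\big(2^{(\alpha-n/p)m}\|(u_\theta)_{\theta\in\Theta_m}\|_p\big)_{m\geq0}\Big\|_\tau,\\
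 \|u\|_{\Bfrak^{q,s,p}_\tau(\square)}&\isdef
 \Big\|\big(2^{q|\jb|_\infty+(s-1/p)|\jb|_1}
 \|(u_{\lb})_{\lb\in\nb_\jb}\|_p\big)_{\jb\in\Nbbb_0^n}\Big\|_\tau,
\end{align*}
respectively, is finite.
\end{definition}

By Lemma \ref{lm:stability}, we have
\begin{equation}\label{eq:norms}
\begin{aligned}
 \|u\|_{B^{\alpha,p}_\tau(\square)}&\sim\big\|(2^{\alpha m}\|u_m\|_p)_m\big\|_\tau,\\
 \|u\|_{\Bfrak^{q,s,p}_\tau(\square)}&\sim\big\|(2^{qm}|u_m|_{s,p,\tau})_m\big\|_\tau.
\end{aligned}
\end{equation}

\begin{remark}
If \(\alpha>n\sigma_p\) and the wavelets have sufficient regularity and polynomial
exactness, then \(B^{\alpha,p}_\tau(\square)\) is the Besov space defined by moduli of
smoothness, up to the boundary conditions built into the basis, cf.\ \cite{Coh03}.
Likewise, \(B^{q,2}_2(\square)=H^q(\square)\) for a range of positive and negative \(q\)
which is given by the primal and dual regularity. Smoothness of the wavelets matters only
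for such identifications. None of our proofs uses it.
\end{remark}

\section{Comparison of Isotropic and Hybrid Besov Spaces}\label{sec:embeddings}

We follow \cite{HvR24} in studying the change of bases on each space \(Z_m\) separately.
In order to obtain necessary conditions as well, we have to estimate its norm from both
sides. Throughout this section, \(n\geq2\).

\subsection{Test Functions}

Sums with random signs and sums of separated or nested bumps are the traditional test
functions for limiting embeddings, cf.\ \cite{NS17,ST95,Voi16}. We first show that they
can be built from any system which satisfies (W1)--(W4).

\begin{lemma}\label{lm:test}
Let \(m\) be sufficiently large. For each of the following statements, there is a
function \(0\neq h\in V_m\) which satisfies it for all \(0<\tau\leq\infty\). In
\textup{(i)} and \textup{(iv)}, the exponent \(r<\infty\) is given in advance, while
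\(p\) is always arbitrary.
\begin{enumerate}
\item[(i)] \(\|h\|_r\gtrsim m^{1/2}\) and \(|h|_{0,p,\tau}\lesssim m^{1/\tau}\).
\item[(ii)] \(\|h\|_\infty\lesssim1\) and \(|h|_{0,p,\tau}\gtrsim m^{1/\tau-1/2}\).
\item[(iii)] \(\|h\|_p\sim1\) and \(|h|_{0,p,\tau}\sim m^{1/\tau-1/p}\).
\item[(iv)] \(\|h\|_r\sim m^{1/r}\) and \(|h|_{1/p-1/r,p,\tau}\sim m^{1/\tau}\).
\item[(v)] \(\|h\|_\infty\gtrsim m\) and \(|h|_{1/p,p,\tau}\lesssim m^{1/\tau}\).
\end{enumerate}
\end{lemma}

\begin{proof}
The function \(G\isdef\sum_{|\lambda|\leq m}\psi_\lambda^2\) satisfies \(G\lesssim m\)
and \(\int_IG\sim m\). Hence, \(G\gtrsim m\) on a set of measure \(\gtrsim1\).

(i) Let \(h\isdef\sum_{|\lambda|\leq m}\pm\psi_\lambda\), so that
\(\|Q_jh\|_\infty\lesssim1\). By Khintchine's inequality, the mean of \(\|h\|_r^r\) over
all signs is comparable to \(\int_IG^{r/2}\sim m^{r/2}\). Thus, some choice of signs has
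the required property.

(ii) The construction in (i), applied to the dual system with \(r=1\), gives
\(\tilde h\in\tilde V_m\) with \(\|\tilde h\|_1\gtrsim m^{1/2}\) and
\(\|Q_j^*\tilde h\|_\infty\lesssim1\). Let \(h\isdef P_m(\operatorname{sign}\tilde h)\).
Then, \(\|h\|_\infty\lesssim1\), and
\[
 m^{1/2}\lesssim\langle h,\tilde h\rangle
 =\sum_{j\leq m}\langle Q_jh,Q_j^*\tilde h\rangle\lesssim\sum_{j\leq m}\|Q_jh\|_1,
 \qquad\sum_{j\leq m}\|Q_jh\|_2^2\lesssim1.
\]
We apply the Paley-Zygmund inequality to \((j,x)\mapsto|Q_jh(x)|\) with respect to the
uniform distribution on \(\{0,\dots,m\}\times I\). It shows that, for \(\gtrsim m\)
levels \(j\), we have \(|Q_jh|\gtrsim m^{-1/2}\) on a set of measure \(\gtrsim1\). This
implies the claim.

(iii) For \(m/2<j\leq m\), let \(I_j\isdef[\frac{j-1}m,\frac jm)\), and let \(h_j\) be
the sum of all \(\psi_\lambda\) with \(\lambda\in\nabla_j\) and \(x_\lambda\in I_j\).
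This sum has \(\sim2^j/m\) terms, so \(\|h_j\|_p\sim m^{-1/p}\). We set
\(h\isdef\sum_jh_j\), which has the asserted value of \(|h|_{0,p,\tau}\). A point \(x\)
has a distance of at least \(1/m\) from all but three of the intervals \(I_j\), and for
these, \(|h_j(x)|\lesssim(2^{m/2}/m)^{1-\beta}\). Therefore,
\(\|h\|_\infty\lesssim1\). As \(\|h\|_2\sim1\) by (W2), we get \(\|h\|_p\sim1\) for all
\(p\).

(iv) For \(m/2<j\leq m\), we choose \(\lambda_j\in\nabla_j\) with \(x_{\lambda_j}\) in the
middle third of \(I_j\), and we set \(h\isdef\sum_j2^{j/r}\psi_{\lambda_j}\). Then,
\(\|Q_jh\|_p\sim2^{j(1/r-1/p)}\) on these levels. The \(j\)-th summand has
\(L^r(I)\)-norm \(\sim1\), and its \(L^r(I\setminus I_j)\)-norm is
\(\lesssim(2^{m/2}/m)^{1/r-\beta}\). Up to an error which is exponentially small in
\(m\), the function \(h\) is hence a sum of \(\sim m\) disjointly supported functions of
norm \(\sim1\).

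(v) Let \(x\) be a common Lebesgue point of the \(\psi_\lambda\), \(|\lambda|\leq m\),
with \(G(x)\gtrsim m\). Then,
\(h\isdef\sum_{|\lambda|\leq m}\psi_\lambda(x)\psi_\lambda\) satisfies
\(\|h\|_\infty\geq G(x)\). Moreover, \(\|Q_jh\|_p\lesssim2^{-j/p}\) by (W3) and Lemma
\ref{lm:stability}.
\end{proof}

For \(p_0\leq1\), the relevant test functions are single scaling functions and random
sums of them.

\begin{lemma}\label{lm:spikes}
Let \(m\geq1\).
\begin{enumerate}
\item[(i)] There is \(\mu\in\Delta_m\) such that
\(\|Q_j\phi_\mu\|_p\gtrsim2^{-m}2^{j(1-1/p)}\) holds for \(\gtrsim m\) levels
\(j\leq m\). There is also \(\mu\in\Delta_m\) such that this estimate holds for \(j=0\).
\item[(ii)] Let \(p_1<p_0\leq1\), \(0<\tau\leq\infty\), and \(d\geq1\). There is
\(0\neq h\in V_m^{\otimes d}\) with
\[
 |h|_{\sigma,p_1,\tau}\gtrsim
 2^{\sigma dm}\,m^{(d-1)/\tau+(1/\tau-1/p_0)_+}\|h\|_{p_0}.
\]
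\end{enumerate}
\end{lemma}

\begin{proof}
Let \(\lambda\in\nabla_j\) with \(j\leq m\). From \eqref{eq:transform} and Lemma
\ref{lm:stability}, we obtain
\[
 \sum_{\mu\in\Delta_m}t_{\mu,\lambda}^2\sim2^{m-j},\qquad
 \sum_{\mu\in\Delta_m}|t_{\mu,\lambda}|\lesssim2^{m-j},\qquad|t_{\mu,\lambda}|\lesssim1.
\]
Hence, for a sufficiently small constant \(c>0\), the set
\(\Gamma_\lambda\isdef\{\mu\in\Delta_m:|t_{\mu,\lambda}|\geq c\}\) has
\(\gtrsim2^{m-j}\) elements.

(i) By the decay in \eqref{eq:transform}, each \(\mu\) belongs to \(\Ocal(1)\) of the sets
\(\Gamma_\lambda\), \(\lambda\in\nabla_j\). Their union thus contains a fixed proportion
of \(\Delta_m\). For every \(\mu\) in this union, the asserted estimate on level \(j\)
follows from \eqref{eq:transform} and Lemma \ref{lm:stability}. This proves the second
claim, and the first one follows by double counting.

(ii) Let \(\emptyset\neq\Lcal\subseteq\{0,\dots,m\}\) and
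\(\Jcal\isdef\{\jb\in\Nbbb_0^d:|\jb|_1\in\Lcal\}\). We choose signs \(\epsilon_{L,i}\) and
indices \(\mb_{L,i}\in\Delta_m^d\) independently and uniformly at random, and we set
\[
 h\isdef\sum_{L\in\Lcal}\sum_{i=1}^{2^L}\epsilon_{L,i}\,2^{dm-L/p_0}\phi_{\mb_{L,i}}.
\]
By subadditivity, every realisation satisfies
\(\|h\|_{p_0}\lesssim2^{-\sigma dm}|\Lcal|^{1/p_0}\).

Fix \(\jb\in\Jcal\) and \(\lb\in\nb_\jb\), and let \(L=|\jb|_1\). Each \(\mb_{L,i}\) lies
in \(\Gamma_{\lambda_1}\times\dots\times\Gamma_{\lambda_d}\) with probability
\(\gtrsim2^{-L}\). Therefore, with probability \(\gtrsim1\), at least one of these
\(2^L\) indices does. By \eqref{eq:transform}, its summand contributes a term of modulus
at least \(c^d2^{L-L/p_0}=c^d2^{-\sigma L}\) to the coefficient \(h_{\lb}\) of
\(\psi_{\lb}\) in \(h\). Whatever the other summands are, one of the two values of its
sign leads to
\begin{equation}\label{eq:large}
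 |h_{\lb}|\geq c^d2^{-\sigma|\jb|_1}.
\end{equation}
Thus, \eqref{eq:large} has probability \(\gtrsim1\).

Let \(\pi_\jb\in[0,1]\) be the proportion of the indices \(\lb\in\nb_\jb\) which satisfy
\eqref{eq:large}. As its expectation is \(\gtrsim1\), some realisation satisfies
\(\sum_{\jb\in\Jcal}\pi_\jb\gtrsim|\Jcal|\). For this realisation, \(\pi_\jb\gtrsim1\)
holds on \(\gtrsim|\Jcal|\) levels. On these levels,
\(2^{\sigma|\jb|_1}\|Q_\jb h\|_{p_1}\gtrsim1\) by Lemma \ref{lm:stability}. Altogether,
\(h\neq0\) and
\[
 |h|_{\sigma,p_1,\tau}\gtrsim|\Jcal|^{1/\tau}
 \gtrsim2^{\sigma dm}|\Jcal|^{1/\tau}|\Lcal|^{-1/p_0}\|h\|_{p_0}.
\]
If \(\tau\geq p_0\), we take \(\Lcal=\{m\}\), for which \(|\Jcal|\sim m^{d-1}\).
Otherwise, we take \(\Lcal=\{0,\dots,m\}\), for which \(|\Jcal|\sim m^d\).
\end{proof}

\subsection{Change of Bases}

We now estimate the quantities
\[
 a_m(\tau)\isdef\sup_{0\neq f\in Z_m}\frac{\|f\|_{p_1}}{|f|_{s,p_0,\tau}},\qquad
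 b_m(\tau)\isdef\sup_{0\neq f\in Z_m}\frac{|f|_{s,p_1,\tau}}{\|f\|_{p_0}}.
\]
They are positive and finite, so it suffices to consider large \(m\) in the proofs. Their
behaviour in the critical cases is governed by the indices
\begin{equation}\label{eq:rho0}
 \rho_0\isdef\begin{cases}
 \min\{p_0,2\},&p_1\leq p_0\text{ and }p_1<\infty,\\
 p_1,&p_0<p_1<\infty,\\
 1,&p_1=\infty,
 \end{cases}
\end{equation}
and
\begin{equation}\label{eq:rho1}
 \rho_1\isdef\begin{cases}
 \max\{p_1,2\},&p_1\leq p_0\text{ and }p_0>1,\\
 p_0,&1<p_0<p_1,\\
 2,&p_1<p_0=1\text{ and }n=2,\\
 p_0,&p_1<p_0<1\text{ and }n=2,\\
 \infty,&\text{otherwise}.
 \end{cases}
\end{equation}
We will use that there are \(\sim m^{n-1}\) levels with \(|\jb|_\infty=m\), and that
summing geometric series gives
\begin{equation}\label{eq:geometric}
 \big\|(2^{t|\jb|_1})_{|\jb|_\infty=m}\big\|_r\sim2^{m\max\{t,nt\}},
 \qquad t\neq0,\quad0<r\leq\infty.
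\end{equation}
Below, \(g_j\) denotes the function from Lemma \ref{lm:single}.

\begin{proposition}\label{prop:a}
Let \(t\isdef s-\delta\). For \(m\geq1\), we have
\[
 a_m(\tau)\sim\begin{cases}
 2^{-m\min\{t,nt\}},&t\neq0,\\
 m^{(n-1)(1/\rho_0-1/\tau)_+},&t=0.
 \end{cases}
\]
\end{proposition}

\begin{proof}
The functions \(g_0^{\otimes(n-1)}\otimes g_m\) and \(g_m^{\otimes n}\) show that
\(a_m(\tau)\gtrsim2^{-m\min\{t,nt\}}\) for all \(t\). By \eqref{eq:nikolskii}, we have
\(\|Q_\jb f\|_{p_1}\lesssim2^{-t|\jb|_1}|f|_{s,p_0,\tau}\). For \(t\neq0\), the matching
upper bound thus follows from \eqref{eq:geometric} with \(r=\min\{1,p_1\}\).

Let \(t=0\). We claim that \(\|f\|_{p_1}\lesssim|f|_{\delta,p_0,\rho_0}\) for
\(f\in Z_m\). In the first case of \eqref{eq:rho0}, this follows from \eqref{eq:LP3} with
\(p=\max\{p_1,\min\{p_0,2\}\}\), since \(p_1\leq p\leq p_0\) and
\(\min\{p,2\}=\rho_0\). In the second case, it is \eqref{eq:LP4}. In the third case, it
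follows from \eqref{eq:nikolskii} and the triangle inequality. H\"older's inequality with
respect to \(\jb\) now gives the upper bound.

The lower bound remains to be shown for \(\tau>\rho_0\). Lemma \ref{lm:test} provides
\(h\in V_m\) with
\[
 \|h\|_{p_1}\gtrsim m^{1/\rho_0-1/\tau}|h|_{\delta,p_0,\tau}.
\]
Indeed, in the first case of \eqref{eq:rho0}, we use (i) with \(r=p_1\) if \(p_0\geq2\),
and (iii) if \(p_0<2\). In the second case, we use (iv) with \(r=p_1\), and in the third
case, we use (v). The function \(f=h^{\otimes(n-1)}\otimes g_m\in Z_m\) then yields the
claim.
\end{proof}

\begin{proposition}\label{prop:b}
Let \(t\isdef s+\delta-\sigma\) and \(m\geq1\).
\begin{enumerate}
\item[(i)] If \(t\neq0\), then \(2^{-\sigma nm}b_m(\tau)\sim2^{m\max\{t,nt\}}\).
\item[(ii)] If \(t=0\), and if \(p_0>1\) or \(p_0\leq p_1\), then
\[
 2^{-\sigma nm}b_m(\tau)\sim m^{(n-1)(1/\tau-1/\rho_1)_+}.
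\]
\item[(iii)] If \(t=0\) and \(p_1<p_0\leq1\), then, with \(\eta\) from Lemma
\ref{lm:gain},
\[
 m^{(n-2)/\tau+(1/\tau-1/p_0)_+}\lesssim2^{-\sigma nm}b_m(\tau)
 \lesssim m^{(n-2)/\tau+(1/\tau-1/\eta)_+}.
\]
For \(n=2\), the upper bound is the exact order.
\end{enumerate}
In particular, if \(t=0\), then \(2^{-\sigma nm}b_m(\tau)\) is bounded in \(m\) if and
only if \(\tau\geq\rho_1\).
\end{proposition}

\begin{proof}
Lemma \ref{lm:single} gives
\begin{equation}\label{eq:oneblock}
 2^{s|\jb|_1}\|Q_\jb f\|_{p_1}\lesssim2^{\sigma nm}2^{t|\jb|_1}\|f\|_{p_0},
 \qquad f\in Z_m,
\end{equation}
as well as
\begin{equation}\label{eq:lastfactor}
 |g_m|_{s,p_1,\tau}\sim2^{(\sigma+t)m}\|g_m\|_{p_0}.
\end{equation}
Thus, \(f=g_m^{\otimes n}\) shows that \(2^{-\sigma nm}b_m(\tau)\gtrsim2^{ntm}\) for all
\(t\).

(i) The upper bound follows from \eqref{eq:oneblock} and \eqref{eq:geometric}. Moreover,
there is \(0\neq h\in V_m\) with \(\|Q_0h\|_{p_1}\gtrsim2^{\sigma m}\|h\|_{p_0}\). Namely,
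we take \(h=g_0\) if \(p_0\geq1\), and the second scaling function of Lemma
\ref{lm:spikes}\,(i) otherwise. Then, \(f=h^{\otimes(n-1)}\otimes g_m\) gives the missing
bound \(2^{-\sigma nm}b_m(\tau)\gtrsim2^{tm}\).

(ii) By H\"older's inequality and \eqref{eq:lastfactor}, it suffices to show that
\[
 |f|_{s,p_1,\rho_1}\lesssim2^{\sigma nm}\|f\|_{p_0}
 \qquad\text{and}\qquad
 |h|_{s,p_1,\tau}\gtrsim2^{\sigma m}m^{1/\tau-1/\rho_1}\|h\|_{p_0}
\]
hold for all \(f\in Z_m\) and for some \(0\neq h\in V_m\), respectively. Indeed, for
\(\tau<\rho_1\), we can then test with \(h^{\otimes(n-1)}\otimes g_m\). There are three
cases.

If \(p_1\leq p_0\) and \(p_0>1\), then \(s=\sigma=0\). The first estimate follows from
\eqref{eq:LP1} with \(p=\max\{p_1,\min\{p_0,2\}\}>1\), since \(p_1\leq p\leq p_0\) and
\(\max\{p,2\}=\rho_1\). The second one follows from Lemma \ref{lm:test}\,(ii) if
\(p_1\leq2\), and from Lemma \ref{lm:test}\,(iii) if \(p_1>2\).

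If \(1<p_0<p_1\), then \(s=-\delta\) and \(\sigma=0\). We use \eqref{eq:LP2} and Lemma
\ref{lm:test}\,(iv) with \(r=p_0\).

If \(p_0\leq\min\{1,p_1\}\), then \(s=1/p_1-1\) and \(\rho_1=\infty\). The first estimate
is \eqref{eq:oneblock}. The first scaling function \(h=\phi_\mu\) of Lemma
\ref{lm:spikes}\,(i) satisfies \(|h|_{s,p_1,\tau}\gtrsim2^{-m}m^{1/\tau}\) and
\(\|h\|_{p_0}\sim2^{-m/p_0}\), which gives the second one.

(iii) Here, \(s=\sigma\). The lower bound follows by testing with \(h\otimes g_m\), where
\(h\) is taken from Lemma \ref{lm:spikes}\,(ii) with \(d=n-1\). It matches the upper
bound if \(p_0<1\). If \(p_0=1\) and \(n=2\), then the function \(h\) from Lemma
\ref{lm:test}\,(ii) gives in addition \(b_m(\tau)\gtrsim m^{1/\tau-1/2}\), so the upper
bound is matched as well.

For the upper bound, we may by symmetry restrict ourselves to the levels
\(\jb=(j,\jb')\) whose last entry equals \(m\). There are \((m+1)^{n-2}\) choices of
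\(\jb'\). We fix one of them and set \(g\isdef(\Id\otimes Q_{\jb'})f\). Applying
\eqref{eq:projection} in the last \(n-1\) variables, which we denote by \(y\), we get
\[
 2^{\sigma|\jb'|_1}\|g\|_{p_0}\lesssim2^{\sigma(n-1)m}\|f\|_{p_0}.
\]
Since \(p_1<p_0\leq\eta\), Minkowski's inequality, Lemma \ref{lm:gain}, and H\"older's
inequality in \(y\) yield
\[
 \big\|(2^{\sigma j}\|Q_{(j,\jb')}f\|_{p_1})_{j\leq m}\big\|_\eta
 \leq\bigg[\int_{I^{n-1}}|g(\cdot,y)|_{\sigma,p_1,\eta}^{p_1}\dint y\bigg]^{1/p_1}
 \lesssim2^{\sigma m}\|g\|_{p_0}.
\]
Passing from \(\ell^\eta\) to \(\ell^\tau\) costs a factor
\(\Ocal(m^{(1/\tau-1/\eta)_+})\), and collecting all \(\jb'\) costs a factor
\(\Ocal(m^{(n-2)/\tau})\).
\end{proof}

\subsection{Characterisation of the Embeddings}

We can now state the main result. Recall \(\sigma\) and \(\delta\) from
\eqref{eq:abbreviations}, and \(\rho_0\) and \(\rho_1\) from \eqref{eq:rho0} and
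\eqref{eq:rho1}.

\begin{theorem}\label{thm:main}
Let \(n\geq2\), \(\alpha,q,s\in\Rbbb\), and \(0<p_0,p_1,\tau_0,\tau_1\leq\infty\). Assume
\textup{(W1)--(W4)} with \(\beta>\max\{1,1/p_0,1/p_1\}\).
\begin{enumerate}
\item[(a)] Let \(t\isdef s-\delta\) and \(\alpha_*\isdef q+\min\{t,nt\}\). The continuous
embedding
\[
 \Bfrak^{q,s,p_0}_{\tau_0}(\square)\hookrightarrow B^{\alpha,p_1}_{\tau_1}(\square)
\]
holds if and only if one of the following conditions is satisfied:
\begin{itemize}
\item \(\alpha<\alpha_*\);
\item \(\alpha=\alpha_*\), \(t\neq0\), and \(\tau_0\leq\tau_1\);
\item \(\alpha=\alpha_*\), \(t=0\), and \(\tau_0\leq\min\{\tau_1,\rho_0\}\).
\end{itemize}
\item[(b)] Let \(t\isdef s+\delta-\sigma\) and \(\alpha^*\isdef q+n\sigma+\max\{t,nt\}\).
The continuous embedding
\[
 B^{\alpha,p_0}_{\tau_0}(\square)\hookrightarrow\Bfrak^{q,s,p_1}_{\tau_1}(\square)
\]
holds if and only if one of the following conditions is satisfied:
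\begin{itemize}
\item \(\alpha>\alpha^*\);
\item \(\alpha=\alpha^*\), \(t\neq0\), and \(\tau_1\geq\tau_0\);
\item \(\alpha=\alpha^*\), \(t=0\), and \(\tau_1\geq\max\{\tau_0,\rho_1\}\).
\end{itemize}
\end{enumerate}
\end{theorem}

\begin{proof}
Let \(C_m\isdef2^{(\alpha-q)m}a_m(\tau_0)\) in case (a), and
\(C_m\isdef2^{(q-\alpha)m}b_m(\tau_1)\) in case (b). By \eqref{eq:norms}, the embedding
holds if the diagonal operator \((y_m)\mapsto(C_my_m)\) is bounded from
\(\ell^{\tau_0}\) to \(\ell^{\tau_1}\). The converse is also true, as we may choose each
\(u_m\) to be an arbitrary multiple of a function which attains half of the supremum in
\(a_m\) or \(b_m\).

By Propositions \ref{prop:a} and \ref{prop:b}, we have
\(C_m=2^{(\alpha-\alpha_*)m}\gamma_m\) in case (a) and
\(C_m=2^{(\alpha^*-\alpha)m}\gamma_m\) in case (b), where \(\gamma_m\gtrsim1\) grows at
most polynomially. If the exponent is negative, the diagonal operator is therefore
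bounded for all \(\tau_0\) and \(\tau_1\). If the exponent is positive, the operator is
never bounded. If the exponent vanishes, the operator is bounded if and only if
\(\tau_0\leq\tau_1\) and \((\gamma_m)\) is bounded. The latter is always true for
\(t\neq0\). For \(t=0\), it is equivalent to \(\tau_0\leq\rho_0\) in case (a), and to
\(\tau_1\geq\rho_1\) in case (b).
\end{proof}

\begin{remark}\label{rem:known}
Let \(p_0=p_1=p\) and \(\tau_0=\tau_1=\tau\). Theorem \ref{thm:main} gives
\begin{alignat*}{2}
 B^{q+sn,p}_\tau(\square)&\hookrightarrow\Bfrak^{q,s,p}_\tau(\square)
 &\qquad&\text{if }s>\sigma_p,\\
 \Bfrak^{q,s,p}_\tau(\square)&\hookrightarrow B^{q+s,p}_\tau(\square)&&\text{if }s>0,
\end{alignat*}
for all \(q\) and \(\tau\). Both embeddings fail below these thresholds. The thresholds,
and the conditions on \(\tau\) at the thresholds, agree with those found in \cite{NS17}
for \(q=0\) on \(\Rbbb^n\). The choice \(1/p=1/\tau=s+1/2\) with \(s\geq0\) recovers
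\eqref{eq:known} under the decay condition \(s<\beta-1/2\) of \cite{HvR24}. For this
choice and \(0<\epsilon<\min\{s,1/2\}\), we even obtain
\[
 B^{q+sn,\tau}_\tau\hookrightarrow\Bfrak^{q+n\epsilon,s-\epsilon,\tau}_\tau
 \subsetneq\Bfrak^{q,s,\tau}_\tau\subsetneq\Bfrak^{q+\epsilon,s-\epsilon,\tau}_\tau
 \hookrightarrow B^{q+s,\tau}_\tau.
\]
\end{remark}

\begin{remark}\label{rem:log}
The reduction to a diagonal operator works for any positive weight in place of
\(2^{\alpha m}\). Hence, Propositions \ref{prop:a} and \ref{prop:b} also determine the
optimal logarithmic corrections of the kind considered in \cite{ACJRV15}. There is one
exception: for \(n\geq3\), \(p_1<p_0=1\), \(s=0\), and \(\tau<2\), the two powers of
\(m\) in Proposition \ref{prop:b}\,(iii) differ, and we do not know the exact order of
\(b_m(\tau)\). As both powers are positive, this does not affect Theorem \ref{thm:main}.
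\end{remark}

\section{Comparison of Approximation Spaces}\label{sec:approx}

Let \(n\geq2\), \(q\in\Rbbb\), and \(1/\beta<p<\infty\). We measure the error in a
quasi-normed space \(X\) which contains all finite expansions \(v=\sum_mv_m\) and
satisfies, for these,
\begin{equation}\label{eq:X}
 \Big\|\sup_m2^{qm}|v_m|\Big\|_p\lesssim\|v\|_X\lesssim
 \|v\|_*\isdef\Big\|\sum_m2^{qm}|v_m|\Big\|_p.
\end{equation}
Examples are \(B^{q,p}_p(\square)\) for \(p\geq1\), and thus \(H^q(\square)\). Another one
is \(L^p(\square)\) for \(q=0\) and \(p>1\), because
\(v_m=(P_m^{\otimes n}-P_{m-1}^{\otimes n})v\), with \(P_{-1}\isdef0\), is dominated by
\(\Mcal v\). Finally, \eqref{eq:X} holds for the square function norm
\(\|(\sum_m4^{qm}|v_m|^2)^{1/2}\|_p\), which is the wavelet form of the Sobolev norm of
regularity \(q\) and integrability \(p\).

Let \(E_N(u)\) and \(\Efrak_N(u)\) be the errors of best approximation of \(u\) in \(X\)
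by linear combinations of at most \(N\) isotropic wavelets and of at most \(N\)
tensor-product wavelets, respectively. For \(s>0\) and \(0<\kappa\leq\infty\), the
approximation spaces \(A^s_\kappa(X)\) and \(\Afrak^s_\kappa(X)\) are given by the
quasi-norms
\[
 \|u\|_{A^s_\kappa(X)}\isdef\big\|(2^{sl}E_{2^l-1}(u))_{l\geq0}\big\|_\kappa,\qquad
 \|u\|_{\Afrak^s_\kappa(X)}\isdef\big\|(2^{sl}\Efrak_{2^l-1}(u))_{l\geq0}\big\|_\kappa.
\]

\subsection{Jackson and Bernstein Inequalities}

We begin with a counting argument which is familiar from isotropic wavelet approximation,
cf.\ \cite{DeV98}. We need that it also applies to tensor-product wavelets of a fixed
aspect ratio, uniformly in this ratio.

\begin{lemma}\label{lm:counting}
Let \(1<p<\infty\) and \(F\in L^p(\square)\). Consider a family of single-scale systems
whose levels \(\jb\) have pairwise distinct values \(|\jb|_1\). For an index \(\nu\) on
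level \(\jb\), let \(e_\nu\isdef2^{|\jb|_1(1-1/p)}\int_\square|F|w_\nu\). Then, the
nonincreasing rearrangement of these numbers satisfies
\(e_k^*\lesssim k^{-1/p}\|F\|_p\), uniformly in the family.
\end{lemma}

\begin{proof}
Let \(D_\nu\) be a dyadic box of level \(\jb\) which contains \(x_\nu\). On \(D_\nu\), we
have \(2^{|\jb|_1/p}e_\nu\leq C\Mcal F\). On each level, these boxes have bounded overlap.
For \(\omega>0\), it follows that
\[
 \#\{\nu:e_\nu>\omega\}=\sum_{e_\nu>\omega}\int_{D_\nu}2^{|\jb|_1}\dint x
 \lesssim\int_\square\sum_{\substack{L\in\Nbbb_0\\2^{L/p}\omega<C\Mcal F(x)}}2^L\dint x
 \lesssim\omega^{-p}\|F\|_p^p.\qedhere
\]
\end{proof}

The Bernstein inequality \eqref{eq:Bernstein} below is classical, cf.\ \cite{DJP92}. The
point of the next lemma is that the same space satisfies a Jackson inequality for the
other basis. Its proof uses the room between \(B^{q+sn,\tau}_\tau\) and
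\(\Bfrak^{q,s,\tau}_\tau\) that we have seen in Remark \ref{rem:known}.

\begin{lemma}\label{lm:JB}
Let \(1<p<\infty\), \(0<r<\beta-1/p\), \(1/\tau\isdef r+1/p\), and
\(Y\isdef B^{q+rn,\tau}_\tau(\square)\). Every finite expansion \(v\) satisfies
\begin{equation}\label{eq:Jackson}
 \Efrak_N(v)\lesssim(N+1)^{-r}\|v\|_Y,\qquad N\geq0.
\end{equation}
If \(v\) is a linear combination of at most \(N\) isotropic wavelets, then
\begin{equation}\label{eq:Bernstein}
 \|v\|_Y\lesssim N^r\|v\|_X.
\end{equation}
\end{lemma}

\begin{proof}
If we write \(v_m=2^{(n/p-q)m}\sum_{\theta\in\Theta_m}c_\theta\,\theta\), then
\(\|v\|_Y=\|\cb\|_\tau\). With \(F\isdef\sup_m2^{qm}|v_m|\), biorthogonality gives
\(|c_\theta|\lesssim2^{nm(1-1/p)}\int_\square Fw_\theta\). Lemma \ref{lm:counting} and
\eqref{eq:X} thus imply \(c_k^*\lesssim k^{-1/p}\|v\|_X\). Summing the \(\tau\)-th powers
over \(k\leq N\), we obtain \eqref{eq:Bernstein}.

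To prove \eqref{eq:Jackson}, we sort the tensor-product wavelets by their aspect ratio.
Each level can be written uniquely as \(\jb=m\one-\eb\), where \(\eb\in\Nbbb_0^n\) has at
least one vanishing entry and \(m\geq|\eb|_\infty\). Accordingly,
\(v=\sum_{\eb}v^{\eb}\) with
\[
 v^{\eb}\isdef\sum_{m\geq|\eb|_\infty}Q_{m\one-\eb}\,v_m,\qquad
 Q_\jb v_m=2^{|\jb|_1/p-qm}\sum_{\lb\in\nb_\jb}z_{\lb}\psi_{\lb}.
\]
Lemma \ref{lm:stability} and \eqref{eq:projection} give
\[
 \|(z_{\lb})_{\lb\in\nb_\jb}\|_\tau\sim2^{qm+r|\jb|_1}\|Q_\jb v_m\|_\tau
 \lesssim2^{-\epsilon|\eb|_1}2^{(q+rn)m}\|v_m\|_\tau,
\]
where \(\epsilon\isdef r-\sigma_\tau=\min\{r,1-1/p\}\) is positive. Hence, the
nonincreasing rearrangement of the numbers \(|z_{\lb}|\) which belong to \(v^{\eb}\)
satisfies
\[
 z_k^*\lesssim k^{-1/\tau}2^{-\epsilon|\eb|_1}\|v\|_Y.
\]

Let \(\hat v^{\eb}\) consist of the \(N_{\eb}\) terms of \(v^{\eb}\) with the largest
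\(|z_{\lb}|\), and let \(\Lambda\) be the set of the remaining indices. By duality,
\[
 \|v^{\eb}-\hat v^{\eb}\|_*\lesssim\sup_{\|F\|_{p'}=1}
 \sum_\jb\sum_{\lb\in\Lambda\cap\nb_\jb}|z_{\lb}|\,2^{|\jb|_1/p}\int_\square|F|w_{\lb}.
\]
For fixed \(\eb\), the values \(|\jb|_1=nm-|\eb|_1\) are distinct. We may thus apply Lemma
\ref{lm:counting} with the conjugate exponent \(p'\). The rearrangement inequality then
yields
\[
 \|v^{\eb}-\hat v^{\eb}\|_*\lesssim\sum_{k\geq1}z^*_{N_{\eb}+k}\,k^{1/p-1}
 \lesssim(N_{\eb}+1)^{-r}2^{-\epsilon|\eb|_1}\|v\|_Y.
\]
We choose \(N_{\eb}\isdef\lfloor cN2^{-\epsilon|\eb|_1/(2r)}\rfloor\), with a constant
\(0<c\leq1\) so small that \(\sum_{\eb}N_{\eb}\leq N\). Then, the right-hand side is
\(\lesssim(N+1)^{-r}2^{-\epsilon|\eb|_1/2}\|v\|_Y\). Since \(\|\cdot\|_*\) is a norm, we
can sum over \(\eb\), and \eqref{eq:Jackson} follows from \eqref{eq:X}.
\end{proof}

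\subsection{Comparison of the Errors}

\begin{theorem}\label{thm:approx}
Assume \textup{(W1)--(W4)}, and let \(X\) satisfy \eqref{eq:X} with \(q\in\Rbbb\) and
\(1/\beta<p<\infty\).
\begin{enumerate}
\item[(a)] If \(p>1\) and \(0<r<\beta-1/p\), then all \(u\in X\) and \(M\geq0\) satisfy
\begin{equation}\label{eq:comparison}
 \Efrak_M(u)\lesssim\max_{0\leq N\leq M}\Big(\frac{N+1}{M+1}\Big)^rE_N(u).
\end{equation}
Consequently, \(A^s_\kappa(X)\hookrightarrow\Afrak^s_\kappa(X)\) for all
\(0<s<\beta-1/p\) and \(0<\kappa\leq\infty\).
\item[(b)] If \(p\leq1\), then \(A^s_\kappa(X)\) is not continuously embedded into
\(\Afrak^{s'}_{\kappa'}(X)\) for any \(s,s'>0\) and \(0<\kappa,\kappa'\leq\infty\).
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let \(u\neq0\) and \(H\isdef\max_{N\leq M}(N+1)^rE_N(u)>0\), and let \(k\) satisfy
\(2^k\leq M+1<2^{k+1}\). For \(0\leq l\leq k\), we choose a linear combination
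\(v^{(l)}\) of at most \(2^l-1\) isotropic wavelets with
\(\|u-v^{(l)}\|_X\leq2H2^{-rl}\). In particular, \(v^{(0)}=0\). We apply Lemma
\ref{lm:JB} with some \(\bar r\in(r,\beta-1/p)\) in place of \(r\). By
\eqref{eq:Bernstein}, we have \(\|v^{(l)}-v^{(l-1)}\|_Y\lesssim H2^{(\bar r-r)l}\). As
\(\|\cdot\|_Y^{\min\{1,\tau\}}\) is subadditive, this implies
\(\|v^{(k)}\|_Y\lesssim H2^{(\bar r-r)k}\). Now, \eqref{eq:Jackson} gives
\[
 \Efrak_M(u)\lesssim\|u-v^{(k)}\|_X+\Efrak_M(v^{(k)})\lesssim H2^{-rk},
\]
which is \eqref{eq:comparison}. For \(s<r\), the monotonicity of \(E_N(u)\) then yields
\[
 2^{sk}\Efrak_{2^k-1}(u)\lesssim\max_{l\leq k}2^{-(r-s)(k-l)}\,2^{sl}E_{2^l-1}(u),
\]
and the embedding follows by taking \(\ell^\kappa\)-norms.

(b) Let \(\mu\in\Delta_m\) be the first index of Lemma \ref{lm:spikes}\,(i), let
\(\lambda\in\nabla_{m+1}\), and let
\(\theta\isdef\phi_\mu\otimes\psi_\lambda^{\otimes(n-1)}\in\Theta_{m+1}\). For some
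constant \(c>0\), at least \(cm\) levels \(\jb=(j,m+1,\dots,m+1)\) satisfy
\(\|Q_\jb\theta\|_p\gtrsim2^{\sigma_p(m-j)}\|\theta\|_p\). If \(v\) is a linear
combination of fewer than \(cm\) tensor-product wavelets, then \(Q_\jb v=0\) on one of
these levels. On this level, \eqref{eq:projection} gives
\[
 2^{\sigma_p(m-j)}\|\theta\|_p\lesssim\|Q_\jb(\theta-v_{m+1})\|_p
 \lesssim2^{\sigma_p(m-j)}\|\theta-v_{m+1}\|_p.
\]
By \eqref{eq:X}, we conclude that \(\Efrak_N(\theta)\gtrsim\|\theta\|_X\) for all
\(N<cm\). Therefore, \(\|\theta\|_{\Afrak^{s'}_{\kappa'}(X)}\gtrsim m^{s'}\|\theta\|_X\),
whereas \(\|\theta\|_{A^s_\kappa(X)}=\|\theta\|_X\). The claim follows as
\(m\to\infty\).
\end{proof}

\begin{remark}
For \(X=H^q(\square)\), the embedding in (a) also follows from the results of
\cite{HvR24}. For compactly supported wavelets, (a) holds for all \(r,s>0\). Part (b) is
valid for \(X=L^1(\square)\), too, since its proof needs the left inequality in
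\eqref{eq:X} only in the weaker form \(\sup_m2^{qm}\|v_m\|_p\lesssim\|v\|_X\).
\end{remark}

\section{Conclusion}\label{sec:conclusion}

We have characterised the embeddings between isotropic Besov spaces and Besov spaces of
hybrid regularity on the unit cube, in both directions and for all parameters. Away from
one critical value of the mixed regularity, only the optimal isotropic regularity and the
order of the fine indices matter. At the critical value, the indices \(\rho_0\) and
\(\rho_1\) enter, and the latter distinguishes the square from the cubes of higher
dimension. The only quantity that we have left undetermined is the exact size of the
logarithmic defect in one of the cases where the embedding fails, see Remark
\ref{rem:log}.

Concerning nonlinear approximation, tensor-product wavelets of sufficient decay reproduce
every algebraic rate of isotropic wavelets for all integrabilities \(1<p<\infty\), without
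logarithmic loss. For \(p\leq1\), the corresponding embedding of approximation spaces
fails, as can already be seen from single isotropic wavelets.

\end{document}
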